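\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\HH}{\mathcal H}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\hat E}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\graph}{\operatorname{graph}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[A short proof of the multiplicity 2 regularity theorem]{A short proof of the regularity theorem for immersed stable minimal hypersurfaces of multiplicity at most 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}\label{introduction}

The purpose of this paper is to give a short, direct proof of N.~Wickramasekera's regularity theorem \cite[Theorem 1.1]{W} for stable minimal hypersurfaces that are close to a hyperplane and have mass ratio below $3$. The hypersurfaces may intersect themselves and may have branch points. The only results we quote, beyond classical calculus on hypersurfaces, are the monotonicity formula and the Michael--Simon Sobolev inequality. The proof uses no blow-up or compactness argument, and its constants can be computed.

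The theorem is as follows; the terminology is recalled in Section~\ref{notation}.

\begin{theorem}\label{main}
Let $n\ge2$ and $\delta\in(0,1)$. There are constants $\epsilon=\epsilon(n,\delta)\in(0,1)$, $\alpha=\alpha(n)\in(0,1)$ and $C=C(n)$ with the following property. Let $M$ be an orientable immersed stable minimal hypersurface of $B_2^{n+1}(0)$ such that $\HH^{n-2}(\sing M)<\infty$, $0\in\overline M$,
\[
\frac{\HH^n(M)}{\omega_n2^n}\le3-\delta
\qquad\text{and}\qquad
\E^2:=\int_{M\cap(B_1(0)\times\R)}|x^{n+1}|^2\le\epsilon .
\]
Let $M_1$ be the component of the origin in $\overline M\cap(B_1(0)\times\R)$, and put $U=(B_{1/2}(0)\times\R)\cap B^{n+1}_{2-\delta}(0)$. Then each of the sets $M_1\cap U$ and $\overline M\cap U$ is the graph of a single valued or $2$-valued $C^{1,\alpha}$ function $u$ on $B_{1/2}(0)$ with
\[
\|u\|_{C^{1,\alpha}(B_{1/2}(0))}\le C\E .
\]
\end{theorem}

The statement differs from the one printed in \cite{W} in two respects. First, $C$ and $\alpha$ do not depend on $\delta$. Second, the conclusion excludes a collar of the sphere $\partial B_2^{n+1}(0)$, which can be made as thin as we like by decreasing $\delta$. This is a necessary correction: small flat discs in the collar can belong to $M_1$ (Remark~\ref{collar}). Such pieces are also disregarded in \cite[Section 7]{W}, where $\overline M\cap(B_{1/2}(0)\times\R)$ is taken to lie in $B^{n+1}_{3/4}(0)$. Whenever $M_1\cap(B_{1/2}(0)\times\R)$ avoids the collar, as it must if it is to be a small graph, Theorem~\ref{main} gives exactly the printed conclusion.

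For mass ratio below $2$ the theorem goes back to Allard \cite{Al}, and for embedded hypersurfaces to Schoen and Simon \cite{SS}. The proof in \cite{W} uses both of these results. It also requires a regularity theory for $2$-valued blow-ups, based on frequency functions, a second blow-up off pairs of hyperplanes, and an excess decay lemma with three alternative scales. Blow-up methods have since been extended to much larger classes of varifolds \cite{MW,BMW}.

A shorter route has emerged recently. Bellettini \cite{B} showed by De Giorgi iteration that $M$ is a multi-valued Lipschitz graph, whatever its multiplicity. Luchese \cite{L} and Stanbury \cite{St} then independently improved Lipschitz to $C^{1,\alpha}$. Luchese derives outer and inner variation identities for $Du$ and obtains energy decay from a rigidity lemma for sequences of matrix-valued measures. Stanbury shows that in the linearized problem $Du$ minimizes the Dirichlet energy, which makes Almgren's regularity theory \cite{A} available. These three papers are the closest to ours.

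Our proof has two steps. The first, in Section~\ref{lipschitz}, is Bellettini's gradient bound; we prove it in full, by his method. The second, in Section~\ref{decay}, is the contribution of this paper and takes the place of the arguments of \cite{L,St}. It rests on the fact that \emph{two hyperplanes of $\R^{n+1}$ always contain a common $(n-1)$-dimensional subspace}. Let $L$ be such a subspace for the two tangent planes above a point $y$, and let $F$ be the squared length of the projection of the unit normal onto $L$. Since $L$ lies in both planes, $F$ is bounded by the squared distance between the unordered pairs $Du$ and $Du(y)$. Since $\dim L=n-1$ and the second fundamental form $A$ is trace-free, $\Delta F\ge|A|^2/n$. The mean value and Poincar\'e inequalities then give
\[
\int_0^{r/4}\D(s)\,\frac{ds}{s}\le C\,\D(r),
\qquad\text{where}\quad \D(r)=r^{2-n}\int_{B_r}|D^2u|^2 .
\]
This forces $\D(r)$ to decay like a power of $r$, and Morrey's argument finishes the proof in Section~\ref{mainthm}. We never need to know whether the sheets are disjoint, cross or branch. Unlike \cite{L,St}, the argument is specific to two sheets, and it does not give the optimal exponent $\alpha=1/2$ found in \cite{SW}.

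Several of the devices we use are due to others. The algebraic inequality \eqref{tracefree} underlies Schoen's inequality \cite[Lemma 1]{SS}; both it and the multi-valued Poincar\'e inequality also enter the proof in \cite{L}. With $L$ the spine of a fixed cone, $F$ is one of the terms in the tilt function that Wang and Zhang \cite{WZ} use to prove Lipschitz estimates. Here $L$ is chosen anew in each ball. The last step of the decay argument is Widman's hole filling \cite{Wd}, and weighted energy bounds like the one above are classical for elliptic systems \cite{HW}. As in \cite{W}, the singular set is cut off by the method of Federer and Ziemer \cite{FZ}.

\section{Notation and preliminaries}\label{notation}

Points of $\R^{n+1}$ are written $X=(x,x^{n+1})$, and $\pi(X)=x$. Open balls of $\R^{n+1}$ and $\R^n$ are denoted by $B_r^{n+1}(X)$ and $B_r(x)$; we omit the center when it is $0$. The volume of $B_1$ is $\omega_n$, and $t_+=\max\{t,0\}$. Constants $C$, $C_0$, $C_1$ depend only on $n$.

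An immersed hypersurface $M\subset B_2^{n+1}$ is, near each of its points, a finite union of smooth properly embedded hypersurfaces, called sheets. Its singular set is the relatively closed set $\sing M=(\overline M\setminus M)\cap B_2^{n+1}$. It is minimal if it is stationary in $B_2^{n+1}$. The sheets are then analytic, so locally two of them either coincide or meet in a null set. As usual, we regard $M$ as a manifold of volume $\HH^n(M)$, properly immersed in $B_2^{n+1}\setminus\sing M$. Functions on $M$, the unit normal $\nu$, the shape operator $A=d\nu$ and the operators $\nabla$, $\dv$, $\Delta$ all refer to this manifold. Stability means that
\begin{equation}\label{stability}
\int_M|A|^2\zeta^2\le\int_M|\nabla\zeta|^2
\end{equation}
for all Lipschitz $\zeta$ with compact support in $M$.

The distance between unordered pairs of points in a Euclidean space is
\[
\G(\{a_1,a_2\},\{b_1,b_2\})=\min_\sigma\big(|a_1-b_{\sigma(1)}|^2+|a_2-b_{\sigma(2)}|^2\big)^{1/2},
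\]
where $\sigma$ runs over the two permutations. This metric is complete. A $2$-valued function $u$ with $u(x)=\{a_1,a_2\}$ is differentiable at $x$, with $Du(x)=\{p_1,p_2\}$, if
\[
\G\big(u(y),\{a_1+p_1\cdot(y-x),\,a_2+p_2\cdot(y-x)\}\big)=o(|y-x|).
\]
The norm $\|u\|_{C^{1,\alpha}}$ is the sum of $\sup|u|$, $\sup|Du|$ and the $\alpha$-H\"older seminorm of $Du$ with respect to $\G$.

\emph{From now on $M$ satisfies the hypotheses of Theorem~\ref{main}, and $\epsilon=\epsilon(n,\delta)$ is sufficiently small.} The two results that we quote are these.

\smallskip
\noindent\emph{Monotonicity} \cite[\S17]{S}. For $X\in B_2^{n+1}$, the ratio $r^{-n}\HH^n(M\cap B_r^{n+1}(X))$ is nondecreasing in $r\in(0,2-|X|]$.

\smallskip
\noindent\emph{Sobolev inequality} \cite{MS,HS}. For Lipschitz $\zeta$ with compact support in $M$,
\begin{equation}\label{sobolev}
\Big(\int_M|\zeta|^{\frac n{n-1}}\Big)^{\frac{n-1}n}\le C\int_M|\nabla\zeta| .
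\end{equation}

We shall also use the classical identities $\Delta X=0$ and $\Delta\nu=-|A|^2\nu$. Since $A$ is trace-free, the Cauchy--Schwarz inequality gives $\lambda^2\le(n-1)(|A|^2-\lambda^2)$ for each of its eigenvalues $\lambda$. Hence
\begin{equation}\label{tracefree}
|A|^2-|A\tau|^2\ge\tfrac1n|A|^2\qquad\text{for every unit tangent vector }\tau .
\end{equation}

Call a function or tangent vector field on $M$ \emph{interior} if it is locally Lipschitz and vanishes outside a compact subset of $B_2^{n+1}$. It need not vanish near $\sing M$.

\begin{lemma}\label{cutoff}
{\rm(a)} The inequalities \eqref{stability} and \eqref{sobolev} hold for every bounded interior $\zeta$ with $\nabla\zeta\in L^2$. In particular, $\int_{M\cap K}|A|^2<\infty$ for compact $K\subset B_2^{n+1}$.

{\rm(b)} If $Y$ is an interior tangent field with $Y\in L^2$ and $\dv Y\in L^1$, then $\int_M\dv Y=0$.
\end{lemma}

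\begin{proof}
Let $\zeta$ and $Y$ vanish outside the compact set $K\subset B_2^{n+1}$, and put $\Sigma=K\cap\sing M$. For small $\rho>0$, cover $\Sigma$ by finitely many balls $B^{n+1}_{r_i}(X_i)$ with $X_i\in\Sigma$, $r_i<\rho$ and $\sum r_i^{n-2}$ bounded independently of $\rho$. The function
\[
\xi(X)=\min_i\min\{1,(|X-X_i|/r_i-1)_+\}
\]
vanishes near $\Sigma$ and equals $1$ outside the $2\rho$-neighborhood of $\Sigma$. By monotonicity,
\[
\int_M|\nabla\xi|^2\le\sum_ir_i^{-2}\HH^n(M\cap B_{2r_i}^{n+1}(X_i))\le\Lambda
\]
with $\Lambda$ independent of $\rho$. Choose such functions $\xi_1,\xi_2,\dots$ successively, with $\rho_j\to0$, so that $\xi_j$ vanishes on the $2\rho_{j+1}$-neighborhood of $\Sigma$. Their gradients are then orthogonal in $L^2$. So $\eta_j=(\xi_1+\dots+\xi_j)/j$ vanishes near $\Sigma$, takes values in $[0,1]$, tends to $1$ pointwise on $M$, and satisfies $\int_M|\nabla\eta_j|^2\le\Lambda/j$.

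Both $\eta_j\zeta$ and $\eta_jY$ have compact support in $M$. As $\nabla(\eta_j\zeta)\to\nabla\zeta$ in $L^2$, and hence in $L^1$, Fatou's lemma gives (a). For (b), let $j\to\infty$ in $\int\eta_j\dv Y=-\int\nabla\eta_j\cdot Y$.
\end{proof}

The next lemma is the usual mean value inequality (cf.\ \cite{MS}), with the Laplacian term retained.

\begin{lemma}\label{meanvalue}
Let $f\ge0$ be a smooth bounded function on $M$ such that $|\nabla f|^2+|\Delta f|$ is at most a constant multiple of $1+|A|^2$. Suppose that $|Z|+r<2$ and that $\Delta f\ge0$ on $M\cap B_r^{n+1}(Z)$. Then
\[
\int_0^r s^{1-n}\Big(\int_{M\cap B^{n+1}_{s/2}(Z)}\Delta f\Big)ds\le Cr^{-n}\int_{M\cap B_r^{n+1}(Z)}f .
\]
If $Z\in M$, the right-hand side also bounds $f(Z)$.
\end{lemma}

\begin{proof}
Let $\chi(t)=(1-t)_+^3$. For $0<s\le r$ put $t=|X-Z|^2/s^2$ and $\varphi_s=\chi(t)$. We have $\Delta t=2ns^{-2}$, $|\nabla t|^2\le4ts^{-2}$ and $\chi''\ge0$, so
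\[
s^{1-n}\Delta\varphi_s\le s^{-1-n}\big(2n\chi'(t)+4t\chi''(t)\big)=\frac{\partial}{\partial s}\big(-2s^{-n}\chi'(t)\big).
\]
Set $I(s)=6s^{-n}\int_M(1-t)_+^2f\ge0$. Lemma~\ref{cutoff}(b), with $Y=\varphi_s\nabla f-f\nabla\varphi_s$, gives
\[
0\le s^{1-n}\int_M\varphi_s\Delta f=s^{1-n}\int_Mf\Delta\varphi_s\le I'(s).
\]
Since $\varphi_s\ge(3/4)^3$ on $B_{s/2}^{n+1}(Z)$, integration in $s$ proves the first claim. If $Z\in M$, then $f(Z)\le C\liminf_{s\to0}I(s)\le CI(r)$.
\end{proof}

\section{A Lipschitz graphical decomposition}\label{lipschitz}

We may assume that $\delta\le1/8$, since decreasing $\delta$ weakens the hypotheses of Theorem~\ref{main} and the graphs we obtain lie in $B_1^{n+1}$. For $r\le7/8$ put
\[
M(r)=M\cap B_{2-\delta}^{n+1}\cap(B_r\times\R).
\]
The \emph{tilt} of $M$ is the function $g=|\pi(\nu)|=|\nabla x^{n+1}|$.

\begin{lemma}\label{height}
We have $|x^{n+1}|\le C\E\le1/8$ on $M(7/8)$, and $\int_{M(13/16)}g^2\le C\E^2$.
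\end{lemma}

\begin{proof}
The function $f=|x^{n+1}|^2$ satisfies $\Delta f=2g^2$. For $Z\in M(7/8)$, Lemma~\ref{meanvalue} with $r=\delta$ gives $f(Z)\le C\delta^{-n}\epsilon\le1/64$. Hence $|Z|<1$, and the same lemma with $r=1/8$ gives $f(Z)\le C\E^2$.

Fix $\varphi\in C_c^\infty(B_{7/8}\times(-1,1))$ with $\varphi\ge0$ and $\varphi=1$ on $B_{13/16}\times[-\frac18,\frac18]$. Minimality gives $|\Delta\varphi|\le C$, so $2\int_Mg^2\varphi=\int_Mf\Delta\varphi\le C\E^2$ by Lemma~\ref{cutoff}(b).
\end{proof}

It follows that $M(r)=M\cap(B_r\times(-1,1))$. Also, a Lipschitz function of $x$ with compact support in $B_{7/8}$ defines an interior function on $M$, which we take to be zero outside $M(7/8)$.

The rest of this section follows Bellettini \cite[Theorems 4 and 5]{B}.

\begin{lemma}\label{caccioppoli}
If $0<k\le\frac1{2n}$ and $\varphi$ is an interior function with $\varphi$ and $\nabla\varphi$ bounded, then
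\[
\int_{\{g>k\}}\Big(1-\frac kg\Big)|A|^2\varphi^2\le2n\int_M(g-k)_+^2|\nabla\varphi|^2 .
\]
\end{lemma}

\begin{proof}
On $\{g>0\}$ write $\nabla x^{n+1}=g\tau$, so that $|\tau|=1$. Then $\nabla\nu^{n+1}=gA\tau$. Since $g^2+(\nu^{n+1})^2=1$, we get $\nabla g=-\nu^{n+1}A\tau$; in particular $|\nabla g|\le|A|$. The equation for $\nu$ now gives
\[
g(\Delta g+|A|^2g)=|\nabla\pi(\nu)|^2-|\nabla g|^2
=|A|^2-|\nabla\nu^{n+1}|^2-|\nabla g|^2=|A|^2-|A\tau|^2 .
\]
Put $f=(g-k)_+$. On $\{g>k\}$ we have $|\Delta g|\le(1+k^{-1})|A|^2$ and, by \eqref{tracefree} and $g\le1$,
\[
\Delta g+|A|^2f\ge\Big(\frac1{ng}-k\Big)|A|^2\ge\frac{|A|^2}{2ng}.
\]
Lemma~\ref{cutoff}, with $\zeta=f\varphi$ and $Y=f\varphi^2\nabla g$, yields
\[
\int|A|^2f^2\varphi^2\le\int f^2|\nabla\varphi|^2+\int\nabla(f\varphi^2)\cdot\nabla g
=\int f^2|\nabla\varphi|^2-\int f\varphi^2\Delta g .
\]
The last two displays together prove the lemma.
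\end{proof}

\begin{proposition}\label{tilt}
We have $g\le C\E$ on $M(3/4)$.
\end{proposition}

\begin{proof}
Let $0<d\le\frac1{4n}$. For $j\ge0$ set
\[
k_j=(2-2^{-j})d,\qquad r_j=\tfrac34+2^{-j-4},\qquad a_j=d^{-2}\int_{M(r_j)}(g-k_j)_+^2 .
\]
Choose $\varphi_j(x)\in[0,1]$ equal to $1$ on $B_{r_{j+1}}$ and to $0$ outside $B_{r_j}$, with Lipschitz constant $2^{j+5}$. Let $\psi=d^{-1}(g-k_{j+1})_+\varphi_j$. Where $g>k_{j+1}$ we have $g-k_j\ge2^{-j-1}d$ and $1-k_j/g\ge2^{-j-2}$. Chebyshev's inequality, and Lemma~\ref{caccioppoli} with $k=k_j$ and $|\nabla g|\le|A|$, therefore give
\[
\HH^n(\{\psi>0\})\le4^{j+1}a_j,\qquad\int_M\big(\psi^2+|\nabla\psi|^2\big)\le C8^ja_j .
\]
By H\"older's inequality and \eqref{sobolev} with $\zeta=\psi^2$,
\[
a_{j+1}\le\int_M\psi^2\le C\,\HH^n(\{\psi>0\})^{1/n}\int_M\psi|\nabla\psi|\le C_116^ja_j^{1+1/n}.
\]
If $C_1a_0^{1/n}\le16^{-n}$, induction gives $a_j\le16^{-nj}a_0\to0$, so $g\le2d$ on $M(3/4)$. By Lemma~\ref{height} we have $a_0\le C\E^2/d^2$, so this condition holds whenever $d>C_0\E$. Take $\epsilon$ so small that $C_0\E<\frac1{4n}$, and let $d\downarrow C_0\E$.
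\end{proof}

Let $S=\pi\big(\sing M\cap(B_{3/4}\times(-1,1))\big)$ and $\Omega=B_{3/4}\setminus S$. By Lemma~\ref{height}, $S$ is relatively closed in $B_{3/4}$. Since $\HH^{n-1}(S)=0$, the radial projection of $S$ from any point of $\Omega$ is a null set of the unit sphere. Thus
\begin{equation}\label{segments}
\text{for each $x\in\Omega$, the segment $[x,y]$ lies in $\Omega$ for almost every $y\in B_{3/4}$.}
\end{equation}
In particular $\Omega$ is connected, and the pairs $(x,y)$ with $[x,y]\subset\Omega$ are dense in $B_{3/4}\times B_{3/4}$.

\begin{proposition}\label{graph}
The part of $M(3/4)$ above $\Omega$ is a covering of $\Omega$ with one or two sheets. Locally these are the graphs of smooth functions $u_1,u_2$ with $|Du_i|\le C\E$, where we set $u_2=u_1$ if there is only one sheet. The functions $u^+=\max\{u_1,u_2\}$ and $u^-=\min\{u_1,u_2\}$ extend to $B_{3/4}$ with $\sup|u^\pm|+\operatorname{Lip}u^\pm\le C\E\le1$, and
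\[
\overline M\cap(B_{3/4}\times(-1,1))=\graph u^+\cup\graph u^- .
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{tilt}, $\pi$ is a local diffeomorphism on $M(3/4)$ and the sheets have slope at most $C\E$. So the part above $\Omega$ has full measure in $M(3/4)$ and is dense in it. It is nonempty because $0\in\overline M$. By Lemma~\ref{height} it projects properly to $\Omega$, and it is therefore a covering with a finite number $q\ge1$ of sheets. The part above $B_{1/2}$ lies in $B^{n+1}_{1/2+C\E}$, so monotonicity gives
\[
q\,\omega_n2^{-n}\le(3-\delta)\,\omega_n(\tfrac12+C\E)^n .
\]
Hence $q\le2$ if $\epsilon$ is small. We have $|u^\pm(x)-u^\pm(y)|\le C\E|x-y|$ when $[x,y]\subset\Omega$, and so for all $x,y\in\Omega$ by continuity. The remaining assertions follow by taking closures.
\end{proof}

On $\Omega$, the quantities
\[
Du=\{Du_1,Du_2\},\quad J=\{(u_1,Du_1),(u_2,Du_2)\},\quad|D^2u|^2=|D^2u_1|^2+|D^2u_2|^2
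\]
do not depend on the labeling. Since the slopes are at most $1$, we have $|D^2u_i|\le C|A|$ on the graph of $u_i$. Hence $|D^2u|\in L^2(B_{3/4})$ by Lemma~\ref{cutoff}(a). Along a segment $[x,y]\subset\Omega$ the sheets can be labeled continuously, and integration along the segment gives
\begin{equation}\label{ftc}
\G(Du(x),Du(y))\le\int_{[x,y]}|D^2u|,\qquad
\G(J(x),J(y))\le\int_{[x,y]}\big(C\E+|D^2u|\big).
\end{equation}

\section{Decay of the curvature}\label{decay}

\begin{lemma}\label{subharmonic}
Let $P_L$ be the orthogonal projection onto an $(n-1)$-dimensional subspace $L$ of $\R^{n+1}$, and let $F=|P_L\nu|^2$. Then $\Delta F\ge\frac1n|A|^2$ wherever $F\le\frac1{2n+2}$.
\end{lemma}

\begin{proof}
At a given point, $L$ meets the tangent space in dimension at least $n-2$. So $L$ has an orthonormal basis $w_1,\dots,w_{n-1}$ in which all vectors except possibly $w_1$ are tangent at that point. Their tangential parts are then $w_1^\top=\sqrt{1-F}\,\tau_1$ and $w_i^\top=\tau_i$ for $2\le i\le n-1$, where $\tau_1,\dots,\tau_n$ is a suitable orthonormal basis of the tangent space. Now $F=\sum_i(w_i\cdot\nu)^2$ and $\nabla(w_i\cdot\nu)=Aw_i^\top$. Hence, by \eqref{tracefree},
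\begin{align*}
\tfrac12\Delta F=\sum_{i=1}^{n-1}|Aw_i^\top|^2-F|A|^2
&\ge(1-F)\big(|A|^2-|A\tau_n|^2\big)-F|A|^2\\
&\ge\frac{1-(n+1)F}{n}\,|A|^2 .\qedhere
\end{align*}
\end{proof}

For $z\in B_{1/2}$ and $0<r\le1/4$, put
\[
\D_z(r)=r^{2-n}\int_{B_r(z)}|D^2u|^2,\qquad\Phi_z(r)=\int_0^r\D_z(s)\,\frac{ds}s .
\]
The following lemma is the step that needs the number of sheets to be at most two.

\begin{lemma}\label{key}
For all $z\in B_{1/2}$, $0<r\le1/4$ and $y\in\Omega$,
\[
\Phi_z(r/4)\le Cr^{-n}\int_{B_r(z)}\G(Du(x),Du(y))^2\,dx .
\]
\end{lemma}

\begin{proof}
The upward unit normal of a graph with gradient $p$ is $N(p)=(-p,1)/\sqrt{1+|p|^2}$, and the map $N$ is $1$-Lipschitz. Choose an $(n-1)$-dimensional subspace $L$ orthogonal to both $N(Du_1(y))$ and $N(Du_2(y))$, and let $F=|P_L\nu|^2$. On the $i$th sheet above $x\in\Omega$ we have, for both $j=1$ and $j=2$,
\[
F=\big|P_L\big(N(Du_i(x))-N(Du_j(y))\big)\big|^2\le|Du_i(x)-Du_j(y)|^2 .
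\]
Therefore, on each sheet above $x$,
\begin{equation}\label{Fbound}
F\le\G(Du(x),Du(y))^2\le C\E^2 .
\end{equation}
By continuity $F\le C\E^2\le\frac1{2n+2}$ on all of $M(3/4)$, so $\Delta F\ge\frac1n|A|^2$ there by Lemma~\ref{subharmonic}. Also $|\nabla F|^2+|\Delta F|\le C|A|^2$ on $M$.

Let $Z^\pm=(z,u^\pm(z))$, and note that $M\cap B_r^{n+1}(Z^\pm)\subset M(3/4)$. For $s\le r$, the graph of $u^\pm$ over $B_{s/4}(z)$ lies in $B_{s/2}^{n+1}(Z^\pm)$. Hence, by Lemma~\ref{meanvalue},
\begin{align*}
\Phi_z(r/4)=\int_0^r\D_z(s/4)\,\frac{ds}s
&\le C\sum_\pm\int_0^rs^{1-n}\Big(\int_{M\cap B_{s/2}^{n+1}(Z^\pm)}|A|^2\Big)ds\\
&\le Cr^{-n}\sum_\pm\int_{M\cap B_r^{n+1}(Z^\pm)}F .
\end{align*}
The lemma now follows from the first inequality in \eqref{Fbound}.
\end{proof}

\begin{proposition}\label{morrey}
There is $\alpha=\alpha(n)\in(0,1)$ such that $\D_z(r)\le C\E^2r^{2\alpha}$ for all $z\in B_{1/2}$ and $0<r\le1/32$.
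\end{proposition}

\begin{proof}
Since $|Du_i|\le C\E$, Lemma~\ref{key} with $r=1/4$ gives $\Phi_z(1/16)\le C\E^2$. Now let $r\le1/32$ and $B=B_r(z)$. By \eqref{segments} and \eqref{ftc} we have the Poincar\'e inequality
\begin{align*}
\int_B\int_B\G(Du(x),Du(y))^2\,dx\,dy
&\le4r^2\int_0^1\!\!\int_B\int_B|D^2u|^2((1-t)x+ty)\,dx\,dy\,dt\\
&\le Cr^{n+2}\int_B|D^2u|^2 .
\end{align*}
In the last step we integrated first in $x$ when $t\le1/2$, and first in $y$ when $t>1/2$. Averaging Lemma~\ref{key} over $y\in B$ therefore gives $\Phi_z(r/4)\le C\D_z(r)$. On the other hand, $\D_z(s)\ge2^{2-n}\D_z(r)$ for $r\le s\le2r$, so
\begin{equation}\label{hole}
\D_z(r)\le C\big(\Phi_z(2r)-\Phi_z(r/4)\big).
\end{equation}
Thus $\Phi_z(r/4)\le C(\Phi_z(2r)-\Phi_z(r/4))$ with $C\ge1$, that is,
\[
\Phi_z(r/4)\le\frac C{C+1}\,\Phi_z(2r).
\]
Define $\alpha$ by $8^{-2\alpha}=C/(C+1)$. As $\Phi_z$ is nondecreasing, iteration gives $\Phi_z(\rho)\le C\E^2\rho^{2\alpha}$ for all $\rho\le1/16$. Together with \eqref{hole}, this proves the proposition.
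\end{proof}

\section{Main regularity theorem}\label{mainthm}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
By Lemma~\ref{height} and Proposition~\ref{graph}, $\overline M\cap U$ is the graph of $u=\{u^+,u^-\}$ over $B_{1/2}$.

We first show that $J$ is H\"older continuous. Let $x\in\Omega\cap B_{1/2}$ and $\rho\le1/32$. By \eqref{segments} we may integrate \eqref{ftc} in polar coordinates about $x$. Using the Cauchy--Schwarz inequality on dyadic annuli, and then Proposition~\ref{morrey}, we get
\begin{align*}
\rho^{-n}\int_{B_\rho(x)}\G(J(x),J(z))\,dz
&\le\int_{B_\rho(x)}\frac{C\E+|D^2u|(z)}{|z-x|^{n-1}}\,dz\\
&\le C\E\rho+C\sum_{j\ge0}\D_x(2^{-j}\rho)^{1/2}\le C\E\rho^\alpha .
\end{align*}
Given $x,y\in\Omega\cap B_{1/2}$ with $0<\rho=|x-y|\le1/32$, average the triangle inequality for $J(x)$, $J(z)$, $J(y)$ over $z\in B_\rho(x)\cap B_\rho(y)$. This gives
\begin{equation}\label{holder}
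\G(J(x),J(y))\le K|x-y|^\alpha,\qquad K=C\E .
\end{equation}
For $|x-y|>1/32$ the same estimate follows from $|u_i|+|Du_i|\le C\E$. So $J$ extends to $B_{1/2}$ and satisfies \eqref{holder} there. Write $J(x)=\{(a_1,p_1),(a_2,p_2)\}$. By continuity, $\{a_1,a_2\}=u(x)$ and $|a_i|+|p_i|\le C\E$.

Next we check that $u$ is differentiable everywhere, including at points of $S$. Let $[x,y]\subset\Omega\cap B_{1/2}$, and label $J_i=(u_i,Du_i)$ continuously along this segment. By \eqref{holder}, each $J_i$ stays in the union of the two closed balls of radius $K|x-y|^\alpha$ about $J_1(x)$ and $J_2(x)$. Either these balls meet, or $J_i$ remains in the one in which it starts. In both cases
\begin{equation}\label{selection}
|J_i(z)-J_i(x)|\le3K|x-y|^\alpha\qquad\text{for all }z\in[x,y].
\end{equation}
Integrating $Du_i$ along the segment, we obtain
\[
\G\big(u(y),\{a_1+p_1\cdot(y-x),\,a_2+p_2\cdot(y-x)\}\big)\le5K|x-y|^{1+\alpha}.
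\]
Both sides are continuous in $(x,y)$, so by \eqref{segments} this holds for all $x,y\in B_{1/2}$. Thus $u$ is differentiable with $Du(x)=\{p_1,p_2\}$, and \eqref{holder} gives $\|u\|_{C^{1,\alpha}(B_{1/2})}\le C\E$. This proves the assertion about $\overline M\cap U$.

It remains to consider $M_1$. The graphs of $u^+$ and $u^-$ over $B_{1/2}$ are connected, so each is either contained in $M_1$ or disjoint from it. At least one of them contains $0$. If both lie in $M_1$, then $M_1\cap U=\overline M\cap U$ and we are done. Otherwise $u^+>u^-$ throughout $B_{1/2}$, and $M_1\cap U$ is the graph of one of these functions, say $v$. Then $v$ is smooth on $\Omega\cap B_{1/2}$ and is one of the $u_i$ along each segment there. By \eqref{selection} and \eqref{segments}, $Dv$ has $\alpha$-H\"older seminorm at most $3K$ on $\Omega\cap B_{1/2}$. Since $v$ is Lipschitz and $S$ is a null set, $v\in C^{1,\alpha}(B_{1/2})$ with norm at most $C\E$.
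\end{proof}

\begin{remark}\label{collar}
The set $U$ in Theorem~\ref{main} cannot be replaced by $B_{1/2}\times\R$. Let $m$ be large, let $\theta=\pi/(6m)$, and for $0\le i\le m$ put
\[
v_i=\sin(\tfrac\pi6-i\theta)\,e_1+\cos(\tfrac\pi6-i\theta)\,e_{n+1},\qquad
T_i=\{X\in B_2^{n+1}:X\cdot v_i=2\cos\theta\}.
\]
Let $M$ be the union of the discs $T_i$ and the parts of the hyperplanes $\{x^{n+1}=0\}$ and $\{x^1=\cos\theta\}$ inside $B_2^{n+1}$. Its sheets are flat, so $M$ is orientable, minimal and stable, and $\sing M=\emptyset$. The discs have radius $2\sin\theta$. As $m\to\infty$ we have $\E^2=O(m^{1-n})$, and the mass ratio tends to $1+(3/4)^{n/2}<2$. So all the hypotheses hold for large $m$.

Inside $B_1\times\R$, the vertical sheet joins the horizontal one to the center of $T_0$, and each $T_i$ meets $T_{i+1}$ at the point $2\cos\theta\,(v_i+v_{i+1})/(1+\cos\theta)$. Hence $M_1$ contains the center $2\cos\theta\,e_{n+1}$ of $T_m$. The greatest height of $M_1$ above $x\in B_{1/2}$ is therefore $0$ for some $x$, and exceeds $1$ for all other $x$, including $x=0$. So $M_1\cap(B_{1/2}\times\R)$ is not the graph of a continuous single valued or $2$-valued function.

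Alternatively, one can keep the full cylinder $B_{1/2}\times\R$ in the conclusion and define $M_1$ as the component of the origin in $\overline M\cap(B_{3/4}\times\R)$. By Lemma~\ref{height} this component lies in $\{|x^{n+1}|\le1/8\}$, and the proof above applies unchanged.
\end{remark}

\end{document}
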